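\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newcommand{\head}[1]{\vspace{2mm}\noindent{\bf #1.}}
\newcommand{\step}[1]{\vspace{1mm}\noindent{\em #1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\AS}{AS}

\begin{document}

\title[Siegel degenerate principal series]{Siegel degenerate principal
series with arbitrary coefficients}
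\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the composition factors of the representations of
$Sp(2n,\R)$ and its metaplectic cover that are induced from an arbitrary
irreducible finite dimensional representation of the Siegel parabolic
subgroup. They all occur with multiplicity one, and they are parametrised
by certain marked cup diagrams. As an application, we obtain a complete
irreducibility criterion.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be the metaplectic double cover of $Sp(2n,\R)$ and let $P$ be its
Siegel parabolic subgroup, so that $G/P$ is the real Lagrangian
Grassmannian. This article is concerned with the {\em degenerate principal
series} $\operatorname{Ind}_P^G E$, where $E$ is any irreducible finite
dimensional representation of $P$. Such a representation is specified by a
{\em weight} $\la=(\la_1,\dots,\la_n)$, which gives its infinitesimal
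character, and a parameter $\eta\in\la_1+\frac12\Z$ taken modulo $2$. We
denote it by $I(\la,\eta)$. It factors through $Sp(2n,\R)$ if and only if
$\eta-\la_1\in\Z$.

The interesting case is $2\la_1\in\Z$. We then draw $\la$ on a half-line,
writing $\wedge,\vee,\times$ or $\circ$ at $p>0$ according to whether $\la$
contains $p$ only, $-p$ only, both or neither. For instance,
$\la=(7,4,3,2,-1,-3,-6)$ becomes
\begin{equation}\label{example}
\begin{array}{cccccccc}
\scriptstyle0&\scriptstyle1&\scriptstyle2&\scriptstyle3&
\scriptstyle4&\scriptstyle5&\scriptstyle6&\scriptstyle7\\
\diamond&\vee&\wedge&\times&\wedge&\circ&\vee&\wedge
\end{array}
\end{equation}
where $\diamond$ records that $0$ is missing. Our aim is to read off the
composition factors of $I(\la,\eta)$ from this picture. We prove the
following for all $n$, $\la$ and $\eta$.

\head{Multiplicity one}
No simple module occurs more than once in $I(\la,\eta)$.

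\head{Composition factors}
Suppose that $2\la_1\in\Z$. If $\eta\notin\Z$, the composition factors
correspond to the decorated cup diagrams oriented by $\la$. If $\eta\in\Z$,
they correspond to such diagrams equipped with at most one marked cup and a
signature $(r,s)$, which gives the asymptotic directions of the $K$-types.
Each factor is the unique simple module carried by an explicit sequence of
translations to a specified constituent of a scalar series. The
parametrisation also shows which factors are shared by two weights. See
Theorem~\ref{main}.

\head{Irreducibility}
We list all the pairs $(\la,\eta)$ for which $I(\la,\eta)$ is irreducible;
see Corollary~\ref{irr}.

\vspace{2mm}
The {\em scalar} case $\dim E=1$ is classical. It was worked out by Kudla
and Rallis \cite{KR}, Johnson \cite{J}, Sahi \cite{S}, \O rsted and Zhang
\cite{OZ} and Lee \cite{L}; see also \cite{LZ} for the metaplectic group.
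There the restriction to a maximal compact subgroup $K$ is
multiplicity-free, and one can follow the action of the Lie algebra from one
$K$-type to the next. For general $E$ the $K$-multiplicities can be
arbitrarily large. The group $Sp(4,\R)$ was treated by Mui\'c \cite{M}, but
we know of no general result for $n\geq3$. The algorithms of \cite{V,RT} can
in principle decompose any one example. They express a multiplicity as an
alternating sum over $S_n$, from which neither a parametrisation nor
multiplicity one is apparent. We should say that we determine only the
composition factors, and not the extensions between them.

The proof is by induction, using translation functors to delete two
neighbouring vertices of the diagram. For highest weight modules this
technique is due to Enright and Shelton \cite{ES}. We use it in the
diagrammatic form of Brundan and Stroppel \cite[\S\S4--5]{BS}, with the
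dotted cups of Lejczyk and Stroppel \cite{LS}. The new difficulty for a real
group lies in the {\em terminal} modules, which are killed by all of these
functors and so are invisible to the induction. We show that, at a suitable
infinitesimal character, they satisfy the same quadratic identity as a
scalar series. This allows us to classify them, and their multiplicities can
then be detected by one dimensional $K$-types.

\vspace{2mm}
\noindent{\em Notation.}
Let $\g=\fk\oplus\fp^+\oplus\fp^-$ be the complexified Lie algebra of $G$,
where $K$ is the double cover of $U(n)$. A {\em module} means a
$(\g,K)$-module of finite length. The natural module $V=\CC^{2n}$ restricts
to $K$ as $V_+\oplus V_-$, where $V_+=\CC^n$ and $V_-=V_+^*$. We write $W$
for the group of signed permutations of $\CC^n$ and $\eps_1,\dots,\eps_n$
for the standard basis, and we put $\rho_i:=\frac{n+1}2-i$. A number added
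to a vector is added to each coordinate. We often identify a simple module
with its class in the Grothendieck group.

\section{Weights and diagrams}\label{sdiagrams}

\head{The principal series}
The Levi factor of $P$ is the group of pairs
$(g,\xi)\in GL_n(\R)\times\CC^\times$ with
$\xi^2=\operatorname{sgn}\det g$. On $K\cap P$ the character $\xi$ agrees
with the character $\det^{1/2}$ of $K$. Every irreducible finite dimensional
representation of $P$ has the form
$E_\mu\otimes|\det|^\nu\otimes\xi^{2m}$, where $E_\mu$ is the rational
representation of $GL_n$ of highest weight $\mu\in\Z^n$, $\nu\in\CC$ and
$m\in\frac12\Z/2\Z$. It is determined up to isomorphism by
$$
\la:=\mu+\nu+\rho,\qquad \eta:=m+\nu+\tfrac{n+1}2\in\CC/2\Z .
$$
Let $I(\la,\eta)$ be the module of $K$-finite vectors in its normalised
induction to $G$. It has infinitesimal character $\la$.

We call $\la$ a {\em weight}, and regard it also as an $n$-element subset of
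a coset of $\Z$. The {\em gaps} of such a subset are the numbers
$\la_i-\la_{i+1}-1$, and the subset is {\em even} if all its gaps are even.

\begin{Lemma}\label{basic}
\begin{itemize}
\item[(i)] $V\otimes I(\la,\eta)$ has a filtration whose sections are the
modules $I(\la\pm\eps_i,\eta)$, one for each $\la\pm\eps_i$ with distinct
entries.
\item[(ii)] The $K$-type $\det^t$ occurs in $I(\la,\eta)$ at most once. It
occurs if and only if $t\equiv\eta-\la_i-i\pmod 2$ for all $i$, which forces
$\la$ to be even.
\item[(iii)] A simple module containing $\det^t$ is determined by its
infinitesimal character.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) follows from the tensor identity and Pieri's rule. Part (ii)
follows from Frobenius reciprocity, since $E_\mu^{O(n)}$ is one dimensional
if all $\mu_i$ are even and is zero otherwise. Part (iii) is well known; see
e.g.\ \cite{Zh}. Indeed, such a module is a subquotient of a minimal
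principal series whose discrete parameter is the restriction of $\det^t$.
This parameter is $W$-invariant, so the character of that principal series
depends only on its infinitesimal character, and it contains $\det^t$ just
once.
\end{proof}

\head{Blocks}
Let $\A$ be $\Z$ or $\frac12+\Z$. A {\em block} $\La$ is the set of all
weights in $\A^n$ with a given infinitesimal character, that is, with a
given multiset of absolute values; we require it to be non-empty. A number
$p>0$ is a {\em cross} or a {\em single} of $\La$ if it occurs twice or once
in this multiset, respectively. The block is {\em pointed} if $\A=\Z$ and
$0$ does not occur.

The {\em vertices} of $\La$ are its singles, together with $0$ if $\La$ is
pointed. We always denote the number of vertices by $N$. A weight
$\la\in\La$ labels the single $p$ by $\wedge$ if $p\in\la$ and by $\vee$ if
$-p\in\la$. The vertex $0$ is labelled $\diamond$. Each labelling of the
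singles comes from exactly one weight in $\La$.

\head{Cup diagrams}
Join the vertices in pairs by non-crossing cups below the line. If $N$ is
odd, attach a ray to the one remaining vertex, which must not be enclosed by
a cup. A cup is {\em exposed} if it is neither enclosed by another cup nor
to the right of the ray. A {\em cup diagram} $c$ is such a picture in which
some of the exposed cups carry a dot and the ray carries a label $\wedge$ or
$\vee$, except that a cup or ray ending at $\diamond$ is never decorated.

We say that $\la$ {\em orients} an undotted cup if the labels at its ends
are opposite, a dotted cup if they are equal, and the ray if the label of
its vertex is the label of the ray. A cup or ray ending at $\diamond$ is
always oriented. The weight orients $c$ if it orients all of its components.
For example, (\ref{example}) orients
$$
\begin{picture}(140,46)
\put(0,32){\line(1,0){140}}
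\put(7,35){$\diamond$}\put(30,35){$\vee$}\put(54,35){$\wedge$}
\put(78,35){$\wedge$}\put(102,35){$\vee$}\put(126,35){$\wedge$}
\put(22,32){\oval(24,24)[b]}\put(94,32){\oval(24,24)[b]}
\put(94,32){\oval(72,50)[b]}\put(94,7){\circle*{4}}
\end{picture}
$$

\head{Parameters}
Fix $\La$ and $\eta\in\frac12\Z/2\Z$. If $\eta\notin\Z$, a {\em parameter}
is just a cup diagram, and none of its cups is called open.

If $\eta\in\Z$, a {\em parameter} is a quadruple $(c,M,r,s)$ of the
following kind. First, $c$ is a cup diagram, and the {\em mark} $M$ is
either an exposed cup of $c$ or $\varnothing$. The {\em open} cups are $M$
and the dotted cups to its right; there are none if $M=\varnothing$. Let
$N_0$ be the number of vertices lying on an open cup or on the ray. Put
$\delta(c):=1$ if $c$ has a ray labelled $\wedge$ and $\delta(c):=0$
otherwise. Then $r,s\geq0$ are integers such that
\begin{equation}\label{signature}
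r+s=n+1-N_0,\qquad\text{and}\qquad
r\equiv\eta+\delta(c)\pmod 2\quad\text{if }N_0\neq1 .
\end{equation}
For either kind of $\eta$, a parameter is {\em terminal} if all of its cups
are open.

A {\em small cup} for $\La$ is an undotted cup joining two neighbouring
vertices or, if $\La$ is not pointed, a dotted cup joining the first two
vertices. Let $C$ be a small cup with ends $p<q$. Define a block $\La_C$ by
replacing the absolute value $p$ by $q$ if $p>0$, and by replacing $q$ by
$0$ if $p=0$. Its vertices are those of $\La$ other than $p$ and $q$.

\begin{Lemma}\label{comb}
\begin{itemize}
\item[(i)] A cup diagram is determined by the set of weights that orient it.
\item[(ii)] Deleting a small cup $C$ gives a bijection
$\pi\mapsto\pi\setminus C$ from the parameters for $\La$ having $C$ as a
non-open cup to the parameters for $\La_C$.
\item[(iii)] A parameter that is not terminal has a non-open small cup.
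\end{itemize}
\end{Lemma}

\begin{proof}
For (i), let $\la$ run over the weights orienting $c$. A single lies on the
ray exactly when its label is constant. Two of the other singles are joined
exactly when the label of one determines that of the other, and the relation
between the labels gives the decoration. Any remaining single is joined to
$\diamond$.

For (ii), a small cup encloses nothing, so inserting or deleting it does not
affect which other cups are exposed. An inserted dotted cup lies at the far
left, so it is exposed and not open.

For (iii), if some cup is enclosed by another, take an innermost one.
Otherwise all cups join neighbours, and any non-open undotted cup will do.
If there is none, the leftmost non-open cup is dotted and lies to the left
of the mark and the ray. It therefore joins the first two vertices.
\end{proof}

\section{Translation functors}

Let $\cS(\La)$ be the set of isomorphism classes of composition factors of
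the modules $I(\la,\eta)$, for $\la\in\La$ and all $\eta$. In this section
we lift the operations on diagrams to these sets.

\head{Coherent families}
A {\em translation functor} means a composite of functors that tensor with a
finite dimensional module $F$ and then project onto a generalised
infinitesimal character. It is exact and has a two-sided adjoint of the same
kind. Tensoring and projecting both preserve inclusions of annihilators in
$U(\g)$. Hence:
\begin{equation}\label{ann}
\text{if $\Ann X\subseteq\Ann X'$, a translation functor that kills $X$
kills $X'$.}
\end{equation}
Let $\AS(X)\subseteq\R^n$ be the asymptotic cone of the set of highest
weights of the $K$-types of $X$. If $X'$ is a subquotient of $F\otimes X$
then $\AS(X')\subseteq\AS(X)$. So two simple modules, each occurring in a
translate of the other, have the same cone.

A {\em coherent family} on a coset of $\Z^n$ in $\CC^n$ is a function
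$\Theta$ with values in the Grothendieck group such that $\Theta(a)$ has
infinitesimal character $a$ and
$F\otimes\Theta(a)=\sum_\gamma\Theta(a+\gamma)$, summing over the weights of
$F$ with multiplicity. By the Weyl character formula for $GL_n$, the classes
$[I(\la,\eta)]$ for fixed $\eta$ extend to a coherent family that is
alternating under $S_n$. We need the following standard form of the
translation principle; see \cite{Z}, \cite[\S\S5--6]{SV},
\cite[Ch.~VII]{KV} and \cite{BG}. We write $W_a$ for the stabiliser of $a$.

\begin{Theorem}\label{tp}
\begin{itemize}
\item[(i)] Every class with infinitesimal character $a$ is $\Theta(a)$ for
some coherent family $\Theta$ on $a+\Z^n$. If $\Theta(a)=0$, then
$\sum_{w\in W_a}\Theta(wb)=0$ for all $b\in a+\Z^n$.
\item[(ii)] Suppose that $a$ and $b\in a+\Z^n$ are dominant for the same
positive system of integral roots, and that $W_a\subseteq W_b$. There is a
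translation functor sending $\Theta(a)$ to $\Theta(b)$ for every $\Theta$.
It takes a simple module to a simple module or to zero, and it is injective
on the isomorphism classes of simple modules that it does not kill.
\end{itemize}
\end{Theorem}

Let $\chi,\chi'$ be $W$-orbits in $\A^n$ and let $h:\Z\chi\to\Z\chi'$ be
$W$-equivariant. As $h(a)$ is $W_a$-invariant, part (i) shows that
$h_*\Theta(a):=\Theta(h(a))$ is a well-defined operator on the classes with
infinitesimal character $\chi$. The assignment $h\mapsto h_*$ respects sums
and composites. We specify $h$ by its value at one point, displaying only
the coordinates involved. There are two basic examples. The {\em component}
of $V\otimes{?}$ from $\chi$ to $\chi'$ induces $h_*$, where $h(a)$ is the
sum of those $a\pm\eps_i$ that lie in $\chi'$. Secondly, an odd function
$\ph$ with values in $\A$, defined on the entries of the points of $\chi$,
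gives an equivariant map when applied to each coordinate.

If $\ph$ is weakly increasing, Theorem~\ref{tp}(ii) applies to $\ph_*$. If
in addition $\ph(\chi)$ contains no weight, the corresponding functor kills
each $I(\la,\eta)$ and therefore all its composition factors. Thus:
\begin{equation}\label{vanish}
\begin{array}{c}
\text{$\ph_*$ kills $\cS(\La)$ if $\ph$ is weakly increasing and produces}\\
\text{two zero coordinates or three of the same absolute value.}
\end{array}
\end{equation}
We call an operator {\em positive} if it takes classes of modules to classes
of modules. Two mutually inverse positive operators must take simple modules
to simple modules.

\head{Relocations}
Suppose that $\La$ and $\La'$ are blocks for the same $\A$ with the same
numbers of crosses and of singles. Let $\ph$ be the odd bijection that
matches the crosses in order and the singles in order.

\begin{Lemma}\label{reloc}
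One of $\pm\ph_*$ is induced by a translation functor and gives a bijection
$\cS(\La)\to\cS(\La')$. It sends $[I(\la,\eta)]$ to $[I(\la',\eta)]$, where
$\la'$ has the same sequence of labels as $\la$.
\end{Lemma}

\begin{proof}
The map $\ph$ is a composite of increasing bijections, which are covered by
Theorem~\ref{tp}(ii), and exchanges of a cross and a single in adjacent
positions $p$ and $q=p\pm1$. For an exchange, $\ph(p,p,q)=(q,q,p)$, while
the component of $V\otimes{?}$ is given by $h(p,p,q)=(q,p,q)+(p,q,q)$. The
sum $h+\ph$ factors through $(p,p,q)\mapsto(q,q,q)$, so $-\ph_*=h_*$ on
$\cS(\La)$ by (\ref{vanish}). The inverse is positive for the same reason.
The last assertion holds up to sign by coherence, and positivity fixes the
sign.
\end{proof}

We call this bijection a {\em relocation}.

\head{The flip}
Normalise the Casimir element so that it acts with infinitesimal character
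$a$ as $\sum a_i^2$ plus a constant. Let $\Omega\in\g\otimes\g$ be the
corresponding invariant tensor and let $y:=\Omega+n$, acting on
$V\otimes X$. If $X$ has generalised infinitesimal character $a$, the only
eigenvalue of $y$ on the component at $a\pm\eps_i$ is $\pm a_i$. In other
words,
\begin{equation}\label{eigen}
\text{the eigenvalue $b$ of $y$ replaces an absolute value $|b|$ by
$|b+1|$.}
\end{equation}

Let $\La$ be an unpointed block with $\A=\Z$ whose first vertex is $1$.
Replacing the absolute values $(1,0)$ by $(1,1)$ gives a pointed block
$\La^\diamond$ with the same number of vertices. Let $f$ be the component of
$V\otimes{?}$ from $\La$ to $\La^\diamond$, and let $e$ be its adjoint.

\begin{Lemma}\label{faithful}
Neither $e$ nor $f$ kills a simple module.
\end{Lemma}

\begin{proof}
If $X$ has infinitesimal character $a$, the partial trace over $V$ satisfies
the identity of Perelomov and Popov \cite{PP}:
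$$
\operatorname{tr}_V(\zeta-y)^{-1}=\frac{2\zeta+2}{2\zeta+1}
\bigg(\prod_{i=1}^n\frac{(\zeta+1)^2-a_i^2}{\zeta^2-a_i^2}-1\bigg).
$$
Indeed, the coefficients of the left hand side as a series in $\zeta^{-1}$
are central in $U(\g)$. So it is enough to take $X$ finite dimensional, and
then the residues of the two sides agree by Weyl's dimension formula. Every
pole is an eigenvalue of $y$. For $\La$ there is a pole at $0$, and for
$\La^\diamond$ there is a pole at $-1$. Now apply (\ref{eigen}).
\end{proof}

\begin{Lemma}\label{flip}
Let $\La$ be unpointed with $N\geq1$, and let $\ph$ change the sign of its
first vertex. One of $\pm\ph_*$ is an involution $\sigma$ of $\cS(\La)$. It
acts on the classes $[I(\la,\eta)]$ by reversing the first label, and either
$\sigma$ or $1+\sigma$ is induced by a translation functor. If $\A=\Z$ and
the first vertex is $1$, then on $\cS(\La)$ and $\cS(\La^\diamond)$ we have
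\begin{equation}\label{ef}
ef=1+\sigma,\qquad \sigma e=e,\qquad f\sigma=f .
\end{equation}
\end{Lemma}

\begin{proof}
By relocation, we may assume that the first vertex is $\frac12$ or $1$. In
the first case $\ph_*$ is induced by the component of $V\otimes{?}$ from
$\La$ to itself, so it is a positive involution. In the second case put
$\sigma:=-\ph_*$. The operators $ef-1-\sigma$, $e-\sigma e$ and $f-f\sigma$
come from the maps
\begin{align*}
(1,0)&\mapsto(1,0)+(-1,0)+(0,1)+(0,-1),\\
(1,1)&\mapsto(1,0)+(-1,0)+(0,1)+(0,-1),\\
(1,0)&\mapsto(1,1)+(1,-1)+(-1,1)+(-1,-1).
\end{align*}
All three factor through $(0,0)$, so (\ref{ef}) follows from (\ref{vanish}).
For $Y\in\cS(\La)$ we have $fY\neq0$, so $Y$ embeds into $efY$ by
adjunction. Hence $\sigma=ef-1$ is positive.
\end{proof}

\head{Contractions}
Let $C$ be a small cup with ends $p<q$. Define an odd function $\ph_C$ by
$p\mapsto q$ if $C$ is undotted and $p>0$, by $p\mapsto-q$ if $C$ is dotted,
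and by $q\mapsto0$ if $p=0$, fixing all other absolute values. If $C$ is
undotted, $\ph_C$ is a relocation, which moves any crosses out from between
the two ends, followed by a weakly increasing map. If $C$ is dotted, we must
first apply the flip. So one of $\pm(\ph_C)_*$ is positive. We denote it by
$T_C$.

\begin{Lemma}\label{contract}
\begin{itemize}
\item[(i)] If $\la$ orients $C$ then $T_C[I(\la,\eta)]=[I(\la',\eta)]$,
where $\la'\in\La_C$ is obtained by deleting the two labels on $C$.
Otherwise $T_C[I(\la,\eta)]=0$.
\item[(ii)] $T_C$ maps $\cS(\La)$ to $\cS(\La_C)\cup\{0\}$, and each element
of $\cS(\La_C)$ has exactly one preimage.
\item[(iii)] If $C$ and $C'$ are disjoint small cups, then
$T_CT_{C'}=T_{C'}T_C$. If neither $T_C$ nor $T_{C'}$ kills $X\in\cS(\La)$,
then neither does this composite.
\end{itemize}
\end{Lemma}

\begin{proof}
The entries of $\ph_C(\la)$ are distinct exactly when $\la$ orients $C$.
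This gives (i). Part (ii) follows from (i), Theorem~\ref{tp}(ii) and
Lemmas~\ref{reloc} and~\ref{flip}.

In (iii) the two composites agree up to sign and are positive, so they are
equal. One of the cups, say $C$, does not meet the first vertex. After a
relocation we may assume that its ends are $p$ and $p+1$; this changes the
maps in question only by composing them with bijections. Then $T_C$ is
induced by a component of $V\otimes{?}$. Its composite with its adjoint
induces $1+\psi_*$, where $\psi$ interchanges $p$ and $p+1$. By adjunction,
$(1+\psi_*)X$ is the class of a module containing $X$. Hence
$(1+\psi_*)T_{C'}X=T_{C'}(1+\psi_*)X\neq0$. Since $1+\psi$ factors through
$\ph_C$, we conclude that $T_CT_{C'}X\neq0$.
\end{proof}

We call $X\in\cS(\La)$ {\em terminal} if $T_CX=0$ for every small cup $C$.
This property is preserved by relocations. It is also preserved by $\sigma$,
which interchanges the conditions for the two small cups on the first two
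vertices. By Lemma~\ref{flip}, it amounts to being killed by a certain set
of translation functors. So (\ref{ann}) gives, for $X,X'\in\cS(\La)$:
\begin{equation}\label{term}
\text{if $X$ is terminal and $\Ann X\subseteq\Ann X'$, then $X'$ is
terminal.}
\end{equation}
Note also that relocations, $\sigma$ and the operators $T_C$ preserve the
cone $\AS(X)$ of every simple module that they do not kill.

\section{Quadratic modules}

Put $z:=y-\frac{n-1}2$ and fix $\nu\in\CC$. We call a module $X$
{\em quadratic} if $z^2=\nu^2$ on $V\otimes X$. This is a characteristic
identity in the sense of \cite{G}. By Lemma~\ref{basic}(i), the scalar
series $I(\rho\pm\nu,\eta)$ are quadratic. We are going to analyse arbitrary
simple quadratic modules one $K$-type at a time, in the way that the scalar
series are analysed in \cite{S,L,BOO}.

\head{Jumps}
We record the $K$-type of highest weight $\tau$ by the set $u=\tau+\rho$,
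and write $X_u$ for the isotypic component. All $K$-types of a simple module
lie in one coset of $\Z$ in $\frac12\Z$, whose elements we call {\em sites}.
The numbers $\pm\nu$ are the {\em walls}. A {\em jump} replaces an entry
$u_i$ by $u_i\pm2$, and is allowed if $u_i\pm1$ is neither a wall nor an
entry of $u$.

Write $z=z_0+z_1$, where $z_1$ is the part of $\Omega$ involving $\fp^\pm$.
Then $z_1$ interchanges $V_+\otimes X$ and $V_-\otimes X$, while $z_0$
preserves them. Using the Casimir element of $\fk$, one sees that $z_0$ acts
on the component of type $u\pm\eps_i$ in $V_\pm\otimes X_u$ as $1\pm u_i$.
The quadratic identity says that
\begin{equation}\label{quad}
z_0z_1+z_1z_0=0,\qquad z_1^2=\nu^2-z_0^2 .
\end{equation}

\begin{Lemma}\label{jump}
Let $u$ be a $K$-type of a quadratic module $X$, with $u_i\pm1\notin u$.
Then $z_1$ maps the component of type $u\pm\eps_i$ in $V_\pm\otimes X_u$
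into $V_\mp\otimes X_{u\pm2\eps_i}$, interpreted as zero if $u_i\pm2\in u$.
If $u_i\pm1$ is not a wall, then $u_i\pm2\notin u$ and $u\pm2\eps_i$ is a
$K$-type of $X$.
\end{Lemma}

\begin{proof}
Take the upper signs and put $v:=u+\eps_i$. On the given component
$z_0=v_i$, so on its image $z_0=-v_i$. On the component of type $v$ in
$V_-\otimes X_{v+\eps_l}$ we have $z_0=-v_l$, so only $l=i$ contributes. If
$v_i$ is not a wall, then $z_1^2\neq0$ and the image is non-zero. The lower
signs are similar.
\end{proof}

In particular, a gap of $u$ that contains no wall is even. Otherwise jumps
would reduce it to $1$, and the next jump would land on an entry.

\begin{Lemma}\label{simple}
Let $X$ and $X'$ be simple quadratic modules.
\begin{itemize}
\item[(i)] $X$ is multiplicity-free over $K$. Among simple quadratic
modules, it is determined by any one of its $K$-types.
\item[(ii)] The $K$-types of $X$ form a single equivalence class under
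jumps.
\item[(iii)] If every symmetric polynomial that vanishes on the $K$-types
$u$ of $X$ also vanishes on those of $X'$, then $\Ann X\subseteq\Ann X'$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $Q$ be the ideal of $U(\g)$ generated by the matrix entries of
$z^2-\nu^2\in\operatorname{End}(V)\otimes U(\g)$, and let $Z(\fk)$ be the
centre of $U(\fk)$. We claim that
\begin{equation}\label{hecke}
U(\g)^K=Z(\fk)+Q^K .
\end{equation}
Write the generic element of $\g\subset\operatorname{End}(V)$ as $x_0+x_1$
with $x_0\in\fk$ and $x_1\in\fp^+\oplus\fp^-$. By the first fundamental
theorem for $GL_n$, the algebra $\CC[\g]^K$ is generated by the traces on
$V_+$ of the words in $x_0,x_1$ of even degree in $x_1$. Modulo
$\operatorname{gr}Q$ we have $x_0x_1=-x_1x_0$ and $x_1^2=-x_0^2$, so each
such trace is congruent to an element of $\CC[\fk]^K$. The claim follows by
induction on degree.

A simple module $X$ containing the $K$-type $\tau$ is determined by the
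simple $U(\g)^K$-module $\operatorname{Hom}_K(\tau,X)$; see \cite{LM}. So
(\ref{hecke}) implies (i).

For (ii), Lemma~\ref{jump} shows that the set of $K$-types is closed under
jumps, and that $\fp^\pm X_u\subseteq\bigoplus_iX_{u\pm2\eps_i}$. Suppose
that $u$ and $u'=u+2\eps_i$ both occur and that $u_i+1$ is a wall. The
components of type $u+\eps_i$ in $V_+\otimes X_u$ and $V_-\otimes X_{u'}$
are irreducible, and $z_1^2=0$ on them. So one of the maps
$\fp^+\otimes X_u\to X_{u'}$ and $\fp^-\otimes X_{u'}\to X_u$ given by the
action is zero. Now twist the dual of $X$ by the Chevalley anti-involution
that fixes the compact Cartan subalgebra. The result is quadratic with the
same $K$-types, so it is isomorphic to $X$ by (i). Our two maps are adjoint
for the resulting non-degenerate form, so both are zero. Hence each
equivalence class spans a submodule.

For (iii), put $J:=\Ann X$. The algebra $Z(\fk)$ acts on $K$-types by the
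symmetric polynomials in $u$, so $J^K$ kills $X'$ by (\ref{hecke}). Suppose
that $JX'\neq0$, and take $0\neq x\in X'_u$. Then $Jx=JX'=X'$. So the
compressions to $X'_u$ of the elements of $J$ form a non-zero two-sided
ideal of $\operatorname{End}(X'_u)$, which must contain the identity.
Averaging over $K$ gives an element of $J^K$ acting as the identity on
$X'_u$. This is a contradiction.
\end{proof}

\head{The scalar series}
We now recover the known composition factors in the scalar case, in the form
that we need. By Frobenius reciprocity, the $K$-types of $I(\rho-\nu,\eta)$
are the $\tau$ with $\tau_i\equiv\eta+\nu-\frac{n+1}2\pmod2$ for all $i$,
each occurring once. As $\eta$ varies, these give all the even sets $u$. If
$2\nu\in\Z$, the walls are sites exactly when $\eta\in\Z$. If
$2\nu\notin\Z$, they never are.

\begin{Lemma}\label{scalar}
\begin{itemize}
\item[(i)] If the walls are not sites, then $I(\rho-\nu,\eta)$ is simple.
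Every simple quadratic module for which the walls are not sites has this
form.
\item[(ii)] Let $\nu=\frac{n+1-j}2$ for an integer $0\leq j\leq n+1$, and
let $\eta\in\Z$. The composition factors $R_j(r,s)$ of $I(\rho-\nu,\eta)$
are indexed by the integers $0\leq r,s\leq n+1$ with
$$
j\leq r+s\leq n+2,\qquad r+s\equiv j,\qquad r\equiv\eta\pmod 2 .
$$
The $K$-types of $R_j(r,s)$ are the $\tau$ with all
$\tau_i\equiv r-\frac j2\pmod2$ and
\begin{equation}\label{ktypes}
\tau_{r-1}\geq r-\tfrac j2\geq\tau_{r+1},\qquad
\tau_{n-s}\geq\tfrac j2-s\geq\tau_{n-s+2},
\end{equation}
where $\tau_i:=+\infty$ for $i<1$ and $\tau_i:=-\infty$ for $i>n$.
\end{itemize}
\end{Lemma}

\begin{proof}
By Lemma~\ref{simple}(ii), we have to find the classes under jumps. A set of
decreasing sequences of fixed parity that is cut out by bounds on individual
coordinates is connected by steps $\pm2\eps_i$: pass through the
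coordinatewise minimum of two sequences. Part (i) follows, since in the
absence of walls every $K$-type of a quadratic module is even.

In (ii), an entry can pass a wall only if it is congruent to that wall
modulo $2$. So $u_i$ cannot pass $\nu$ if $i\equiv\eta+1$, and it cannot
pass $-\nu$ if $i\equiv n-j+\eta$. The integers $r,s\in[0,n+1]$ of the
stated parities defined by $u_{r-1}>\nu>u_{r+1}$ and
$u_{n-s}>-\nu>u_{n-s+2}$ are therefore complete invariants of a class. These
inequalities are (\ref{ktypes}). They are inconsistent exactly when $r+s<j$
or $r+s>n+2$.
\end{proof}

If $r+s=j$, we write simply $R(r,s)$ for $R_j(r,s)$. It contains the
$K$-type $\det^{(r-s)/2}$. (These are the theta lifts of the trivial
representations of the groups $O(r,s)$ studied in \cite{KR,LZ}, but we will
not use this.) Let $\Gamma(r,s)$ be the cone of decreasing sequences in
$\R^n$ with at most $r$ positive and at most $s$ negative terms. From
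(\ref{ktypes}) we get
\begin{equation}\label{cones}
\begin{aligned}
\AS(R(r,s))&=\Gamma(r,s)&&\text{if }r+s\leq n+1,\\
\AS(R_n(r+1,s+1))&=\Gamma(r,s)&&\text{if }r+s=n .
\end{aligned}
\end{equation}

\head{Full modules}
Assume now that $\nu=\frac{n+1-j}2$ with $0\leq j\leq n-1$, and that the
walls are sites. The {\em interior} of $u$ is the set of its entries lying
strictly between the walls. A simple quadratic module is {\em full} if the
interior of one of its $K$-types consists of all $n-j$ sites between the
walls. These entries cannot jump, so the same is then true of every
$K$-type. By (\ref{ktypes}), $R_j(r,s)$ is full if and only if $r+s=j$.

\begin{Lemma}\label{full}
Let $X$ be a simple quadratic module.
\begin{itemize}
\item[(i)] If $X$ is not full, then $\Ann X\subseteq\Ann R_j(r,s)$ for all
pairs with $r+s=j$ and for at least one pair with $r+s>j$.
\item[(ii)] If $X$ is full, it contains a $K$-type of highest weight
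\begin{equation}\label{lowest}
\tfrac{r-s}2+(a^r,0^{n-j},(-b)^s),\qquad r+s=j,\quad a,b\in\{0,1\},
\end{equation}
where the exponents denote repetition.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The entries of a $K$-type $u$ outside its interior can jump arbitrarily
far outwards, and independently once they are far apart. So a symmetric
polynomial that vanishes on the $K$-types of $X$ vanishes on every set
containing the interior of $u$. By Lemma~\ref{simple}(iii), this settles the
pairs with $r+s=j$.

Now choose $u$ whose interior has the least possible size $k$, so that
$k<n-j$. If $k=0$, every pair works. If $k>0$, consider the $k+1$ gaps of
the set formed by the interior and the two walls. The inner ones are even by
Lemma~\ref{jump}. So are the two outer ones, since otherwise an entry could
jump onto a wall and reduce $k$. In particular $n-k\equiv j\pmod 2$. All
$k$-element sets between the walls with these $k+1$ gaps even are related by
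jumps, so each is the interior of a $K$-type of $X$. If $r+s=n-k$, the
entries $u'_{r+1},\dots,u'_{n-s}$ of any $K$-type $u'$ of $R_j(r,s)$ form
such a set. Hence Lemma~\ref{simple}(iii) applies to this pair too.

(ii) Take a $K$-type with $r$ entries $\geq\nu$ and $s$ entries $\leq-\nu$.
The smallest of the former can jump down until it reaches $\nu$ or $\nu+1$.
By Lemma~\ref{jump}, the others can follow until all $r$ are consecutive.
Now do the same on the other side.
\end{proof}

\section{Terminal modules}

\head{The standard blocks}
For $0\leq j\leq n+1$, put $\nu=\frac{n+1-j}2$ and let $\La_j$ be the block
of the scalar weight
$$
\la^j:=\rho-\nu=(\tfrac j2-1,\tfrac j2-2,\dots,\tfrac j2-n).
$$
It has the $N=n+1-j$ vertices $\frac j2,\frac j2+1,\dots,n-\frac j2$, and it
is pointed only if $j=0$. The weight $\la^j$ labels every single by $\vee$.
Any block that is unpointed, or that has no crosses, can be relocated to
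some $\La_j$.

\begin{Theorem}\label{classify}
Let $0\leq j\leq n-1$. The terminal modules in $\cS(\La_j)$ are the modules
$R(r,s)$ with $r+s=j$ and, if $j\geq1$, the modules $\sigma R(r,s)$. These
are pairwise non-isomorphic.
\end{Theorem}

\begin{proof}
Let $X$ be a terminal composition factor of $I(\la,\eta)$, where
$\la\in\La_j$.

\step{Step one: $X$ is quadratic.}
The weights $\la\pm\eps_i$ are of three kinds. In the first, two
neighbouring singles merge into a cross, or $j=0$ and $\pm1$ moves to $0$.
The corresponding components of $V\otimes X$ vanish, since up to relocation
they are of the form $T_CX$. In the second, the last single moves outwards.
In the third, which needs $j\geq1$, an entry $\pm(\frac j2-1)$ moves to
$\pm\frac j2$. There is at most one weight $\la'$ of each of the last two
kinds. By Lemma~\ref{basic}(i), the corresponding component of $V\otimes X$
is a subquotient of $I(\la',\eta)$, so $z$ acts on it as a scalar. By
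(\ref{eigen}), the two scalars are $\nu$ and $-\nu$.

\step{Step two: $X$ is full, and each $R(r,s)$ with $r+s=j$ is terminal.}
Let $B$ be the small cup on the first two vertices, taken to be dotted if
$j\geq1$. By Lemma~\ref{contract}(i), $T_B$ followed by a relocation sends
$[I(\la^j,\eta')]$ to $[I(\la^{j+2},\eta')]$ for every $\eta'$, and all
other $T_C$ kill $[I(\la^j,\eta')]$. In particular $X$ is not one of the
modules $I(\la^j,\eta')$. So the walls are sites for $X$, by
Lemma~\ref{scalar}(i).

By Lemma~\ref{scalar}(ii), the length of $I(\la^j,0)\oplus I(\la^j,1)$
exceeds that of $I(\la^{j+2},0)\oplus I(\la^{j+2},1)$ by $j+1$. Hence
exactly $j+1$ of the modules $R_j(r,s)$ are terminal. If $X$ were not full,
Lemma~\ref{full}(i) and (\ref{term}) would give at least $j+2$. So every
terminal module is full, and the terminal $R_j(r,s)$ are precisely the $j+1$
full ones.

\step{Step three: $X$ contains a $K$-type (\ref{lowest}) with $a=b$.}
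Let $u$ correspond to the $K$-type given by Lemma~\ref{full}(ii). If $rs=0$
we are free to take $a=b$. So suppose that $r,s>0$, $a=1$ and $b=0$. Then
$X_u\cong\bigwedge^rV_+\otimes\det^t$, where $t=\frac{r-s}2$. Let
$$
w\in\textstyle\bigwedge^rV_-\otimes X_u\subseteq V^{\otimes r}\otimes X
$$
be a non-zero vector of $K$-type $\det^t$. With respect to any one factor
$V_-$ together with $X_u$, it lies in the component
$\bigwedge^{r-1}V_+\otimes\det^t$, which has type $u-\eps_r$. Since
$u_r=\nu+1$, we have $z_0=-\nu$ on this component. Since $\nu-1\in u$,
Lemma~\ref{jump} shows that $z_1=0$ on it.

Let $y_l$ be the operator $y$ for $V\otimes(V^{\otimes(l-1)}\otimes X)$. As
$\Omega$ acts on $\bigwedge^2V_-\subseteq V\otimes V$ by $-1$, we obtain
$$
y_lw=\big(-\nu+\tfrac{n-1}2-(l-1)\big)w=\big(\tfrac j2-l\big)w
\qquad(1\leq l\leq r).
$$
By (\ref{eigen}), $w$ lies in the component of $V^{\otimes r}\otimes X$
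belonging to the block of the weight obtained from $\la^j$ by raising its
$r$ largest entries by one. By Lemma~\ref{basic}(i)--(ii), this block must
contain an even weight. But each of its weights contains all of
$-\frac j2,1-\frac j2,\dots,\frac j2$ with exactly one exception, namely $t$
or $-t$. As $|t|<\frac j2$, it has a gap equal to $1$. This is a
contradiction. The case $a=0$, $b=1$ is the same, using $\bigwedge^sV_+$ in
place of $\bigwedge^rV_-$.

\step{Step four: counting.}
If $a=b=0$, or if $j=0$, then $X\cong R(r,s)$ by Lemma~\ref{simple}(i). For
$j\geq1$, the same lemma leaves room for at most $j+1$ further terminal
modules. The $j+1$ modules $\sigma R(r,s)$ are terminal and distinct. They
occur in modules $I(\la',\eta')$ where $\la'$ has the labels
$\wedge\vee\cdots\vee$. This weight omits $-\frac j2$ and contains both of
its neighbours, so it is not even. Hence no $\sigma R(r,s)$ has a one
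dimensional $K$-type, and none of them is an $R(r',s')$.
\end{proof}

\head{Multiplicities}
We now fix $\eta\in\frac12\Z/2\Z$, and write $\cS_\eta(\La)$ for the set of
composition factors of the modules $I(\la,\eta)$ with $\la\in\La$. It is
preserved by relocations and by $\sigma$. We say that a simple module $X$
{\em matches} a parameter $\pi$ if
$$
[I(\la,\eta):X]=
\begin{cases}
1&\text{if $\la$ orients the cup diagram of $\pi$,}\\
0&\text{otherwise,}
\end{cases}
$$
for all $\la\in\La$, and if also $\AS(X)=\Gamma(r,s)$ in the case that
$\pi=(c,M,r,s)$.

\begin{Proposition}\label{base}
For any block $\La$, matching is a bijection between the terminal modules in
$\cS_\eta(\La)$ and the terminal parameters.
\end{Proposition}

\begin{proof}
Suppose first that $\La$ is unpointed or has no crosses. We may assume that
$\La=\La_j$.

If $N\leq1$, then all modules in $\cS_\eta(\La)$ and all parameters are
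terminal. For $N=0$ the only weight is $\rho$, and the assertion follows
from Lemma~\ref{scalar} and (\ref{cones}). For $N=1$ the two weights are
$\rho\pm\frac12$, and the two scalar series have no $K$-type in common. If
$\eta\notin\Z$ they are simple. If $\eta\in\Z$, each contains exactly one of
$R_n(r,s)$ and $R_n(r+1,s+1)$ for each pair with $r+s=n$, and nothing else.
Again (\ref{cones}) gives the assertion.

Now let $N\geq2$. Terminal parameters exist only if $\eta\in\Z$. In them the
cups join the first vertex to the second, the third to the fourth, and so
on. The first cup is marked and all the others are dotted. By
Lemma~\ref{basic}(ii)--(iii), $[I(\la,\eta):R(r,s)]$ is $1$ if
\begin{equation}\label{parity}
r-\tfrac j2\equiv\eta-\la_i-i\pmod 2\qquad\text{for all }i,
\end{equation}
and $0$ otherwise. If $j=0$, give the vertex $0$ the same label as the
vertex $1$ for the moment. The non-zero gaps of $\la$ are then the lengths
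of the maximal runs of equal labels, omitting the last run. So $\la$ is even
if and only if it orients the cups just described, with the first cup dotted
when $j\geq1$.

Suppose that this is so, and let $k$ be the number of labels $\wedge$. Then
$k$ is odd exactly when $N$ is odd and the last label is $\wedge$. We have
$\la_i+i=\frac j2+k$ for the entry $\la_i=\frac j2-1$ if it is present, and
otherwise for the smallest positive entry. So (\ref{parity}) reads
$r\equiv\eta+k\pmod2$, which is the condition in (\ref{signature}). Thus the
modules $R(r,s)$ in $\cS_\eta(\La)$ match the terminal parameters whose
first cup is dotted or ends at $\diamond$. By Lemma~\ref{flip}, the modules
$\sigma R(r,s)$ match the others. Theorem~\ref{classify} finishes this case.

It remains to treat a pointed block with a cross. After a relocation, it is
$\La^\diamond$ for an unpointed block $\La$ whose first vertex is $1$ and
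whose second vertex, if any, is $2$. We claim that $X\in\cS(\La^\diamond)$
is terminal if and only if all composition factors of $eX$ are terminal. If
$C$ does not meet the first vertex, then $T_C$ commutes with $e$, so
$T_CX=0$ if and only if $T_CeX=0$ by Lemma~\ref{faithful}. Next let $B$ and
$C$ be the undotted cups on the first two vertices of $\La^\diamond$ and
$\La$, respectively. The operator $T_Ce$ is given by
$(2,1,1)\mapsto(2,0,2)+(2,2,0)$. Up to sign and relocation, $T_B$ is given
by $(2,1,1)\mapsto(0,2,2)$. The sum of these maps factors through $(2,2,2)$,
so $T_BX=0$ if and only if $T_CeX=0$ by (\ref{vanish}). The dotted cup gives
the same condition because $\sigma e=e$. This proves the claim.

By the first part of the proof, $\sigma$ has no fixed points on the terminal
modules $Y\in\cS_\eta(\La)$: it changes the decoration at the first vertex
in the matching parameter. For every composition factor $X$ of $fY$, the
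class of $eX$ is non-zero and $\sigma$-invariant, and these classes add up
to $Y+\sigma Y$ by (\ref{ef}). Hence $fY$ is simple, and it is terminal by
the claim. Conversely, if $X\in\cS_\eta(\La^\diamond)$ is terminal and $Y$
is a simple submodule of $eX$, then $Y$ is terminal and $X\cong fY$ by
adjunction. If $fY$ occurs in $fY'$ for some $Y'\in\cS(\La)$, then applying
$e$ shows that $Y'$ is $Y$ or $\sigma Y$. Finally, for $\la\in\La$ we have
$fI(\la,\eta)=I(\la^\diamond,\eta)$, where $\la^\diamond$ is obtained by
replacing the first label by $\diamond$. Since $f\sigma=f$, we deduce that
$$
[I(\la^\diamond,\eta):fY]=[I(\la,\eta):Y]+[I(\la,\eta):\sigma Y].
$$
Also $\AS(fY)=\AS(Y)$. So $fY$ matches the parameter obtained from that of
$Y$ by erasing the decoration at the first vertex, and we have the required
bijection.
\end{proof}

\section{Composition factors}

\head{The main theorem}
Recall the parameters defined in \S\ref{sdiagrams}.

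\begin{Theorem}\label{main}
If $2\la_1\notin\Z$, then $I(\la,\eta)$ is simple. Otherwise, let $\La$ be
the block of $\la$. There are pairwise non-isomorphic simple modules
$L(\pi)$, indexed by the parameters $\pi$ for $\La$ and $\eta$, with the
following properties.
\begin{itemize}
\item[(i)] For every $\la\in\La$, the composition factors of $I(\la,\eta)$
are the $L(\pi)$ such that $\la$ orients the cup diagram of $\pi$. Each
occurs exactly once.
\item[(ii)] If $\eta\in\Z$, then $\AS(L(c,M,r,s))=\Gamma(r,s)$.
\item[(iii)] If $\pi$ is terminal, then $L(\pi)$ is the module given by
Proposition~\ref{base}. For any $\pi$ and any small cup $C$, we have
$T_CL(\pi)=L(\pi\setminus C)$ if $C$ is a non-open cup of $\pi$, and
$T_CL(\pi)=0$ otherwise.
\end{itemize}
Property (iii) determines the modules $L(\pi)\in\cS(\La)$ uniquely.
\end{Theorem}

\begin{proof}
Suppose that $2\la_1\notin\Z$. The integral roots for $\la$ are those of
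$GL_n$, and every weight in $\la+\Z^n$ is regular and dominant for them. By
Theorem~\ref{tp}(ii), $I(\la,\eta)$ has the same length as a scalar series,
and that is simple by Lemma~\ref{scalar}(i).

For a block $\La$ we use induction on $N$, attaching a parameter $\pi(X)$ to
each $X\in\cS_\eta(\La)$. Proposition~\ref{base} does this for the terminal
modules. If $X$ is not terminal, choose a small cup $C$ with $T_CX\neq0$. By
induction and Lemma~\ref{comb}(ii), we have $T_CX=L(\pi\setminus C)$ for a
unique parameter $\pi$ having $C$ as a non-open cup. By
Lemma~\ref{contract}(i)--(ii), $[I(\la,\eta):X]$ is zero unless $\la$
orients $C$, and then it equals $[I(\la',\eta):T_CX]$. So $X$ matches $\pi$.

We check that $\pi$ is independent of $C$. Its cup diagram is, by
Lemma~\ref{comb}(i). So any other small cup $C'$ with $T_{C'}X\neq0$ belongs
to the same diagram, and is disjoint from $C$. By Lemma~\ref{contract}(iii),
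$T_CT_{C'}X=T_{C'}T_CX$ is a simple module $L(\pi'')$. Property (iii) for
$\La_C$ and $\La_{C'}$ shows that both choices give the parameter obtained
by inserting $C$ and $C'$ into $\pi''$. We may therefore put $\pi(X):=\pi$.

Next let $C'\neq C$ be any non-open small cup of $\pi$. By induction
$T_{C'}T_CX\neq0$. Hence $T_{C'}X\neq0$, and so
$T_{C'}X=L(\pi\setminus C')$ by the previous paragraph. This establishes the
formulae in (iii).

Finally, let $\pi$ be any parameter that is not terminal. It has a non-open
small cup $C$ by Lemma~\ref{comb}(iii). We have shown that $\pi(X)=\pi$ if
and only if $T_CX=L(\pi\setminus C)$. By Lemma~\ref{contract}(i)--(ii),
exactly one $X\in\cS_\eta(\La)$ satisfies this equation. So $X\mapsto\pi(X)$
is a bijection, and we define $L$ to be its inverse. Since $L(\pi)$ matches
$\pi$, we have (i) and (ii).
\end{proof}

\head{Irreducibility}
An undecorated diagram has at most one decoration that is oriented by $\la$.
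It has one if and only if each of its non-exposed cups joins opposite
labels.

\begin{Corollary}\label{irr}
The module $I(\la,\eta)$ is simple if and only if one of the following
holds:
\begin{itemize}
\item[(i)] $2\la_1\notin\Z$;
\item[(ii)] $2\la_1\in\Z$, $\eta\notin\Z$, and the labels
$\ell_1,\dots,\ell_N$ of $\la$ satisfy $\ell_2=\ell_3=\cdots=\ell_{N'}$,
where $N'$ is the largest odd integer not exceeding $N$;
\item[(iii)] $n=1$, $\la_1\in\Z$ and $\eta$ is odd.
\end{itemize}
\end{Corollary}

\begin{proof}
Assume that $2\la_1\in\Z$, and number the vertices $1,\dots,N$. The diagram
with cups $(1,2),(3,4),\dots$ has only exposed cups, so it always
contributes. If $\eta\in\Z$, it gives at least two parameters with
$M=\varnothing$, except in case (iii). In that case it is the only diagram,
and (\ref{signature}) leaves just one parameter.

Let $\eta\notin\Z$. Any other diagram has a non-exposed cup $(i,i+1)$ with
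$2\leq i<N'$, so (ii) is sufficient. Conversely, suppose that
$\ell_i\neq\ell_{i+1}$ for some such $i$. If $i$ can be chosen even, draw
the cup $(i,i+1)$. If not, then $\ell_{i-1}=\ell_i\neq\ell_{i+1}=\ell_{i+2}$,
and we draw $(i,i+1)$ and $(i-1,i+2)$. Enclose what has been drawn in one
more cup or, if the last vertex has been used, put the ray just to its left.
Pair off the remaining vertices in order from the left. This is a second
diagram that contributes to $I(\la,\eta)$.
\end{proof}

\head{Examples}
The weight $\la^j$ orients only one cup diagram, and its parameters give
back the list in Lemma~\ref{scalar}. At the other extreme, if the labels of
$\la$ alternate, then every undecorated diagram contributes. The length is
then at least the Catalan number $\frac1{k+1}\binom{2k}k$ with
$k=\lceil N/2\rceil$. So it can be exponential in $n$, whereas the length of
a scalar series is at most quadratic.

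For $n=2$ and $\la=(2,-1)$, the labels are $\diamond\vee\wedge$ and both
undecorated diagrams contribute. The length is $6$ for $\eta=0$ and $7$ for
$\eta=1$, the extra factor being the trivial module.

Finally, the weight (\ref{example}) orients the four cup diagrams
$$
(12)(34)^\bullet(56),\qquad(12)(36)^\bullet(45),\qquad(14)(23)(56),
\qquad(16)(23)(45),
$$
where the vertices are numbered $1,\dots,6$. So the two genuine
representations $I(\la,\pm\frac12)$ have length $4$. For $\eta=0$ these
diagrams carry $16$, $12$, $13$ and $9$ parameters, and for $\eta=1$ they
carry $12$, $9$, $10$ and $7$. The representations $I(\la,0)$ and $I(\la,1)$
of $Sp(14,\R)$ therefore have lengths $50$ and $38$.

\end{document}
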